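\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ }
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\red}{_{\mathrm{red}}}

\title{Matijevic--Roberts type theorems for $F$-singularities\\
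without excellence or finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext[0]{Key words: strongly $F$-regular, $F$-rational, group scheme.
2020 \textit{Mathematics Subject Classification}. Primary 13A35; Secondary 14L30.}

\begin{abstract}
We prove the Matijevic--Roberts type theorem for $F$-purity, $F$-injectivity,
Cohen--Macaulay $F$-rationality, and weak, ordinary and strong $F$-regularity
on an arbitrary locally noetherian scheme. No excellence is assumed. The group
scheme is only required to be flat with geometrically reduced fibers, and it
may be arbitrary over a perfect field. In particular, the theorem holds for
noetherian rings graded by any abelian group. We also show that the theorem is
false for $F$-rational rings which are not Cohen--Macaulay, already for a
polynomial ring in one variable with its usual grading.
\end{abstract}

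\section{Introduction}

We fix a prime number $p$.

Let a group scheme $G$ over a scheme $S$ act on a scheme $X$, and let
$p_2:G\times X\to X$ be the projection. A Matijevic--Roberts type theorem
compares the singularity of $X$ at a point $y$ with that at a generic point
$\eta$ of $Y^*$, the smallest $G$-stable closed subscheme containing $y$.
Hashimoto \cite[Theorem~5.2]{Has} proved such a theorem for $X$ noetherian and
$p_2$ of finite type, assuming that $p_2$ is smooth or that $S$ is the spectrum
of a perfect field. It says that $F$-purity and the Cohen--Macaulay
$F$-injective (CMFI) property pass from $\cO_{X,\eta}$ to $\cO_{X,y}$, and that
strong $F$-regularity does so if $\cO_{X,\eta}$ is excellent.

The purpose of this paper is to remove excellence and the finiteness of $G$,
and to find out which of the remaining hypotheses are needed. We write CMFR for
`Cohen--Macaulay and $F$-rational.' We denote by $y^*$ the generic point of the
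orbit of $y$ under the identity component, see (\ref{orbit.par}). For a
$\mathbb Z^n$-graded ring and a prime $P$, it is the prime $P^*$ generated by
the homogeneous elements of $P$.

\begin{trivlist}
\item[\bf Theorem~\ref{main.thm}]
Let $X$ be a locally noetherian $G$-scheme, and $y$ a point such that
$\cO_{X,y}$ has characteristic $p$. Let $\mathbb Q$ be one of the properties
$F$-pure, $F$-injective, CMFI, CMFR, weakly $F$-regular, $F$-regular, and
strongly $F$-regular.
\begin{description}
\item[1] If $p_2$ is flat with geometrically reduced fibers, then $\cO_{X,y}$
has $\mathbb Q$ if and only if $\cO_{X,y^*}$ has $\mathbb Q$.
\item[2] Suppose that $p_2$ is smooth, or that $S=\Spec k$ for a field $k$ and
$G\red$ is geometrically reduced (which is automatic for $k$ perfect). Then
$\cO_{X,y}$ has $\mathbb Q$ if and only if $\cO_{X,y'}$ has $\mathbb Q$, for
any $y'$ in the orbit of $y$. If $p_2$ is quasi-compact, then $y'$ may be any
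generic point of $Y^*$.
\end{description}
\end{trivlist}

Part {\bf 2} contains \cite[Theorem~5.2]{Has}. In {\bf 1}, geometrically
reduced cannot be weakened to reduced (Example~\ref{reduced.ex}), and $y^*$
cannot be replaced by an arbitrary generic point of $Y^*$
(Example~\ref{blowup.ex}). The latter example also shows that local excellence
is needed in the $F$-pure base change theorem \cite[Theorem~3.37]{Has}.

An excellent $F$-rational ring is Cohen--Macaulay. So one would like to have
the theorem for $F$-rationality itself, with no further hypothesis. This turns
out to be false.

\begin{trivlist}
\item[\bf Theorem~\ref{counter.thm}]
For every $p$, there is a four-dimensional noetherian local domain $(R,\fm)$ of
characteristic $p$ such that $R$ and $R[z]_{\fm R[z]}$ are $F$-rational, while
$R[z]_{(\fm,z-1)}$ is not.
\end{trivlist}

Here $(\fm,z-1)^*=\fm R[z]$ for the usual grading. We do not settle the
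opposite implication, from $y$ to $y^*$, for $F$-rational rings which are not
Cohen--Macaulay. It is a case of the localization problem for $F$-rationality
mentioned in \cite{DM}.

Theorems of this type go back to \cite{MR}. Kamoi \cite{Kamoi} treated the
Cohen--Macaulay and Gorenstein properties for gradings by arbitrary abelian
groups. Hashimoto and Miyazaki \cite{HM} treated group schemes of finite type,
and obtained the theorem for weak $F$-regularity, $F$-regularity and
$F$-rationality of excellent rings. For such groups, the $F$-injective case
follows from \cite[Corollary~7.6]{HM} and the ascent and descent theorems of
Datta and Murayama \cite{DM}.

These results on $F$-singularities rest on base change theorems. For
tight closure, the general ones (\cite[section~7]{HH2}, \cite{Velez},
\cite{Aberbach}, \cite[Lemma~3.28]{Has}) use excellence or test elements. Some
hypothesis is unavoidable there, since Loepp and Rotthaus \cite{LR} showed that
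weak $F$-regularity need not pass to the completion. Polynomial and \'etale
extensions are more elementary, and may be known to experts. The difficulty for
a general $G$ is that $G\times X$ is not locally noetherian, and its functions
need not be algebraic over a polynomial ring over $\cO_X$. Instead of test
elements, we follow the individual multipliers which witness a nontrivial tight
closure, and carry them along the identity component of $G$ to the unit section
(Proposition~\ref{key.thm}).

Section~2 introduces these multipliers. Section~3 contains the key proposition
and smooth base change without excellence. Section~4 is devoted to
Theorem~\ref{counter.thm}. In section~5 we prove Theorem~\ref{main.thm} and
give the remaining examples.

\section{Null elements}

\para
In sections~2--4, rings have characteristic $p$, and $q=p^e$. For an $R$-module
$M$, we write $F^e(M)$ for its base change along the $e$th Frobenius map, and
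$u^q\in F^e(M)$ for the image of $u\in M$. For a sequence $x=x_1,\dots,x_r$, we
put $x^n=x_1^n,\dots,x_r^n$. The complement of the union of the minimal primes
of $R$ is denoted by $R^\circ$.

A noetherian local ring is {\em strongly $F$-regular} if every submodule of
every module is tightly closed \cite[Definition~3.3]{Has}. It is {\em weakly
$F$-regular} if every ideal is tightly closed, and {\em $F$-regular} if all its
localizations are weakly $F$-regular. It is {\em $F$-rational} if every
parameter ideal, that is, every ideal generated by a system of parameters, is
tightly closed.

\para\label{null.par}
In sections~2 and 3, $\bP$ is one of the three properties in the table below.
To it we attach a weaker property $\bP_0$, and a class of {\em test modules}
over a noetherian local ring $(A,\fm)$.
\begin{center}
\begin{tabular}{lll}
$\bP$ & $\bP_0$ & test modules\\ \hline
strongly $F$-regular & $F$-pure & the injective hull $E_A$ of $A/\fm$\\
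weakly $F$-regular & $F$-pure & all modules of finite length\\
CMFR & CMFI & $H^{\dim A}_\fm(A)$
\end{tabular}
\end{center}
A ring with $\bP$ is a normal domain \cite[(4.2)]{HH2} and has $\bP_0$ (see the
proof of \cite[Corollary~3.7]{Has}, and \cite[Lemma~4.4]{Has}).

Suppose that $A$ has $\bP_0$. Then $A$ has $\bP$ if and only if $0$ is tightly
closed in every test module. This is \cite[Lemma~3.6]{Has} in the first case,
and follows from \cite[(8.7)]{HH1} and Krull's intersection theorem in the
second. In the third case it holds because the modules $A/I$, for $I$ a
parameter ideal, embed in $H^{\dim A}_\fm(A)$ compatibly with $F^e$ and exhaust
it.

For a test module $M$, the $p$th power map $F^e(M)\to F^{e+1}(M)$ is injective.
So $cu^{pq}=0$ implies $(cu^q)^p=0$, and hence $cu^q=0$. We call $c\in A$
{\em null} if there are a test module $M$ and $0\neq u\in M$ such that $cu^q=0$
for all $e\geq0$. A multiple of a null element is null. We have shown:
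\begin{quote}
If $A$ has $\bP$, then $0$ is its only null element. If $A$ has $\bP_0$ but not
$\bP$, then some element of $A^\circ$ is null.
\end{quote}
For strong $F$-regularity, the null elements form the splitting prime of
Aberbach and Enescu \cite{AE}.

\para\label{exact.par}
Let $(A,\fm)$ be noetherian local, $C$ a flat $A$-algebra, and $x$ a sequence
in $C$ which is regular on $C/\fm C$. Induction on length and passage to the
limit give the following. The sequence $x$ is weakly regular on $M\otimes_AC$
for every $\fm$-torsion module $M$, and $M\mapsto M\otimes_AC/(x)$ is exact on
such modules. In particular, the submodule of $M\otimes_AC/(x)$ killed by $\fm$
is $\Soc(M)\otimes_AC/(x)$.

For an algebra $\bar C$ over a field $\kappa$, the $e$th {\em Radu--Andr\'e
map} is the relative Frobenius $\kappa\otimes_{F^e,\kappa}\bar C\to\bar C$,
$b\otimes\lambda\mapsto b\lambda^q$. A noetherian $\bar C$ is geometrically
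regular if and only if these maps are flat \cite{Radu}, \cite{Andre}.

\begin{lemma}\label{star.thm}
Let $(A,\fm,\kappa)$ be noetherian local, and $C$ a flat $A$-algebra such that
the Radu--Andr\'e maps of $\bar C=C/\fm C$ are flat. Fix $q$, and view
$\Lambda=A/\fm^{[q]}$ as a $\kappa$-algebra through the $q$th power map. For a
$\Lambda$-module $N$ and a $\bar C$-module $L$, there is a $C$-module $N*L$,
functorial and exact in each variable, with a natural injection
$N\otimes_\kappa L\to N*L$. If $\fb\supset\fm C$ is an ideal of $C$, then
$N*(C/\fb)=N\otimes_AC/\fb^{[q]}$, and the injection is
$v\otimes\lambda\mapsto v\otimes\lambda^q$.
\end{lemma}

\begin{proof}
Consider $\Phi:\Lambda\otimes_\kappa\bar C\to C/\fm^{[q]}C$ given by
$b\otimes\lambda\mapsto b\lambda^q$. Both sides are flat over the artinian ring
$\Lambda$, and $\Phi$ reduces modulo $\fm$ to the Radu--Andr\'e map. By the
fiberwise criterion for a nilpotent ideal \cite[Tag~06A5]{Stacks}, $\Phi$ is
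flat. It is bijective on spectra, so it is faithfully flat. Let $N*L$ be the
base change of $N\otimes_\kappa L$ along $\Phi$.
\end{proof}

We call a local homomorphism of noetherian local rings {\em formally smooth} if
it is flat and its closed fiber is geometrically regular.

\begin{lemma}\label{test.thm}
Let $(A,\fm)\to D$ be formally smooth, and $x=x_1,\dots,x_r$ a sequence in $D$
which induces a system of parameters of $D/\fm D$.
\begin{description}
\item[1] $A$ is $F$-pure (resp.\ $F$-injective, CMFI) if and only if $D$ is.
\item[2] Assume $\bP_0$. For a test module $M$ of $A$ and $n\geq1$, set
$N=M\otimes_AD/(x^n)$. Then the $p$th power maps $F^e(N)\to F^{e+1}(N)$ are
injective. An element $c\in D$ is null if and only if some such $N$ contains an
element $u\neq0$ with $cu^q=0$ for all $e$.
\end{description}
\end{lemma}

\begin{proof}
Put $H=H^r_{(x)}(D)=\varinjlim D/(x^n)$. For an $\fm$-torsion module $M$, the
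map from $F^e(M\otimes_AD/(x^n))=F^e(M)\otimes_AD/(x^{nq})$ to
$F^e(M\otimes_AH)$ is injective by (\ref{exact.par}). We have
$E_D\cong E_A\otimes_AH$ by \cite[(7.10)]{HH2}, and the top local cohomology of
$D$ is $H^{\dim A}_\fm(A)\otimes_AH$.

{\bf 1} $F$-injectivity ascends along flat local maps with Cohen--Macaulay
geometrically $F$-injective closed fiber, and descends along faithfully flat
maps \cite[Theorem~A, Theorem~3.8]{DM}. The Cohen--Macaulay property ascends
and descends as well. $F$-purity descends by \cite[Proposition~2.4]{Has}. Let
$A$ be $F$-pure, and choose $x$ to induce a regular system of parameters. If
$v$ generates $\Soc E_A$, then $v\otimes1\in E_A\otimes_AD/(x)$ generates
$\Soc E_D$. Its $p$th power is nonzero by (\ref{exact.par}). So $D$ is
$F$-pure.

{\bf 2} In the first and third cases of (\ref{null.par}), the test module of
$D$ is $M\otimes_AH$, and the assertions follow from the first paragraph. In
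the second case, $N$ is itself a test module. Conversely, a nonzero element of
a $D$-module of finite length survives under some map to $E_D$. The image of
this map lies in $M\otimes_AD/(x^n)$ for some $n$ and some $M\subset E_A$ of
finite length.
\end{proof}

\begin{proposition}\label{descent.thm}
Let $(A,\fm,\kappa)\to D$ be formally smooth, and let $A$ have $\bP_0$. Then
$c\in A$ is null in $A$ if and only if it is null in $D$.
\end{proposition}

\begin{proof}
If $v\in M$ shows that $c$ is null in $A$, then $v\otimes1\in M\otimes_AD/(x)$
shows that it is null in $D$.

Conversely, take $u\in M\otimes_AD/(x^n)$ as in Lemma~\ref{test.thm}. Passing
to a multiple, we may assume $\fm u=0$. Then $u=\sum v_i\otimes\lambda_i$,
where $0\neq v_i\in\Soc M$ and the $\lambda_i\in L=D/(\fm,x^n)$ are linearly
independent over $\kappa$. Put $N=\sum Av_i^q\subset F^e(M)$, which is killed
by $\fm^{[q]}$. By (\ref{exact.par}), $cu^q=0$ holds in
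$N\otimes_AD/(x^{nq})=N*L$. By Lemma~\ref{star.thm},
$\sum cv_i^q\otimes\lambda_i=0$ in $N\otimes_\kappa L$. Hence $cv_1^q=0$ for
all $e$.
\end{proof}

\section{Group schemes and smooth base change}

\para\label{group.par}
Let $H$ be a group scheme over a field $\kappa$, not necessarily of finite
type. Its identity component $H^0$ is a geometrically irreducible quasi-compact
subgroup scheme, and $H^0\to H$ is a flat closed immersion
\cite[Tag~0B7R]{Stacks}. By Perrin's theorem \cite{Perrin} (see also
\cite[VI$_{\rm A}$, section~6]{SGA3}), a quasi-compact group scheme over a field
is a filtered limit of group schemes of finite type, with faithfully flat
projections and affine transition maps.

Let $H$ be geometrically reduced. Then the terms of this limit for $H^0$ are
smooth. So for $w\in H^0$, we have $\cO_{H,w}=\varinjlim O_j$, where the
$(O_j,\fm_j)$ are essentially smooth local $\kappa$-algebras and the transition
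maps are flat and local. Thus $\cO_{H,w}$ is a domain with flat Radu--Andr\'e
maps. If $w$ is $\kappa$-rational, then each $O_j$ has residue field $\kappa$.

A filtered colimit of noetherian local rings along flat local maps is
noetherian if its maximal ideal is finitely generated. Indeed, the maximal
ideals are then eventually extended from a fixed stage, and
\cite[$0_{\rm III}$, (10.3.1.3)]{EGA} applies. So if the maximal ideal of
$\cO_{H,w}$ is finitely generated, this ring is noetherian and geometrically
regular.

\para\label{completion.par}
Let $(B,\fm,\kappa)$ be noetherian local, and $\cG$ a flat $B$-group scheme
with $\cG_\kappa$ geometrically reduced. Let $z\in\cG_\kappa^0$, and assume
that the maximal ideal of $C=\cO_{\cG,z}$ is finitely generated. Then the
completion $D$ of $C$ is noetherian \cite[Tag~05GH]{Stacks}. By
(\ref{group.par}), each $C/\fm^nC$ is noetherian, and its completion is
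$D/\fm^nD$. By the local criterion of flatness, $D$ is $B$-flat. Hence $B\to D$
is formally smooth.

\begin{proposition}\label{key.thm}
In the situation of {\rm(\ref{completion.par})}, let $B$ have $\bP_0$. Let $c$
be a regular function on an open neighborhood $U$ of $z$ in $\cG$, and assume
that $c$ is null in $D$. Then $\sigma^*c$ is null in $B$ for every section
$\sigma:\Spec B\to U$ which maps the closed point into $\cG_\kappa^0$.
\end{proposition}

\begin{proof}
{\em Step 1: making the point rational.}
By Lemma~\ref{test.thm}, there are a test module $M$ of $B$, a sequence $x$ in
$C$ inducing a system of parameters of $C/\fm C$, and a nonzero element $u$ of
$M\otimes_BD/(x)=M\otimes_BC/(x)$ with $cu^q=0$ for all $e$.

Let $\fn$ and $L$ be the maximal ideal and the residue field of $D$. The
canonical morphism $\Spec D\to\cG$ is a section of $\cG_D$. Its closed point
$z'$ is an $L$-rational point of $\cG_L^0$. The ring $O=\cO_{\cG_D,z'}$ is a
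localization of $C\otimes_BD$. Put $\bar O=O/\fn O$ and $\xi=x\otimes1$. As
$\bar O$ is flat over $C/\fm C$, the sequence $\xi$ is regular on $\bar O$.

Set $N=M\otimes_BD/(x)$, an $\fn$-torsion $D$-module. Since $D/(x)$ is $B$-flat
\cite[Corollary to Theorem~22.5]{Mat}, the local homomorphism
$C/(x)\to O/(x\otimes1,1\otimes x)$ is faithfully flat. So $u$ has a nonzero
image $u'$ in
\[
M\otimes_BO/(x\otimes1,1\otimes x)=N\otimes_DO/(\xi),
\]
and $cu'^q=0$ for all $e$. Passing to a multiple, we may assume $\fn u'=0$.
Then $u'=\sum v_l\otimes\lambda_l$, where the $v_l\in\Soc N$ are linearly
independent over $L$, and the $\lambda_l\in\bar O$ do not all lie in $(\xi)$.

{\em Step 2: reduction to one element of $N$.}
Write $\bar O=\varinjlim O_j$ as in (\ref{group.par}). Fix $j$ such that $O_j$
contains the $\lambda_l$ and the image of $\xi$. Let $\fb$ be the ideal of
$O_j$ generated by these elements. Choose an ideal $\fb'$ with
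$\xi O_j\subset\fb'\subset\fb$ and $\fb/\fb'\cong O_j/\fm_j=L$. Let $\lambda$
generate $\fb/\fb'$, and write $\lambda_l\equiv r_l\lambda$ modulo $\fb'$ with
$r_l\in L$. The $r_l$ are not all zero, so $v=\sum r_lv_l$ is nonzero. Put
$\fa_e=\Ann_D(v^q)$, and let $\zeta$ be a sequence in $O$ lifting a regular
system of parameters of $O_j$.

We apply Lemma~\ref{star.thm} to $D\to O$ and $N_e=\sum Dv_l^q\subset F^e(N)$.
By (\ref{exact.par}), $cu'^q=0$ holds in $N_e*(\bar O/(\xi))$. Hence
$c(v^q\otimes\lambda^q)=0$ in $N_e*(\bar O/\fb'\bar O)$. Multiplication by
$\lambda$ is an injection $\bar O/\fm_j\bar O\to\bar O/\fb'\bar O$, because
$\bar O$ is flat over $O_j$. So $c(v^q\otimes1)=0$ in
$N_e*(\bar O/\fm_j\bar O)$, and therefore in its submodule
$(Dv^q)*(\bar O/\fm_j\bar O)$. This means
\[
c\in\fa_eO+(\zeta^q)\qquad\text{for all }e.
\]

{\em Step 3: removing $\zeta$.}
The ideals $\fa_e$ decrease, since the $p$th power maps on the $F^e(N)$ are
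injective (Lemma~\ref{test.thm}). Thus $c\in\fa_eO+(\zeta^{q'})$ for all powers
$q'\geq q$ of $p$. We claim that for any $D$-module $P$ of finite length, the
map
\[
P\otimes_DO\longrightarrow\prod_{q'\geq q}P\otimes_DO/(\zeta^{q'})
\]
is injective. For $P=L$, this follows from Krull's intersection theorem in the
rings $O_i$, over which $\bar O$ is faithfully flat. The general case follows
by induction on the length, using (\ref{exact.par}). Taking $P=D/\fa_e$, we get
$c\in\fa_eO$ for all $e$.

{\em Step 4: moving to $\sigma$.}
Let $\gamma$ be the generic point of $\cG_L^0$. For any $w\in\cG_L^0$, the map
\[
\cO_{\cG_D,w}\otimes_DD/\fa_e\longrightarrow\cO_{\cG_D,\gamma}\otimes_DD/\fa_e
\]
is injective. This follows again by induction on length, since $\cG_D$ is flat
over $D$ and $\cO_{\cG_L,w}$ is a domain. By Step~3, $c$ vanishes modulo
$\fa_e$ at $\gamma$. So it does at every $w\in\cG_L^0$ over $U$, and in
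particular at the closed point of the base change of $\sigma$. Hence
$\sigma^*c\in\fa_e$ for all $e$. By Lemma~\ref{test.thm}, $\sigma^*c$ is null
in $D$. By Proposition~\ref{descent.thm}, it is null in $B$.
\end{proof}

\begin{theorem}\label{smooth.thm}
Let $B\to C$ be a local homomorphism of noetherian local rings. Assume that
$C=\varinjlim C_i$, a filtered colimit of essentially smooth local $B$-algebras
with flat local transition maps. Then $B\to C$ is formally smooth, and $B$ has
$\bP$ if and only if $C$ has $\bP$.
\end{theorem}

\begin{proof}
The map is flat, and its closed fiber has flat Radu--Andr\'e maps. So it is
formally smooth, and we may assume that both rings have $\bP_0$. If $B$ does
not have $\bP$, it has a nonzero null element. This is nonzero and null in $C$,
so $C$ does not have $\bP$.

Let $B$ have $\bP$, and suppose first that $C$ is essentially smooth over $B$.
If $B$ is a field, then $C$ is regular. Otherwise $B$ is an infinite normal
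domain, and $C$ is a domain which is essentially \'etale over a local ring $C'$
of $B[t_1,\dots,t_n]$. Suppose that $C$ has a nonzero null element. Being
algebraic over $B[t_1,\dots,t_n]$, it has a nonzero multiple $c$ in this
polynomial ring. By Proposition~\ref{descent.thm}, $c$ is null in $C'$ and in
its completion. Proposition~\ref{key.thm} for $\cG=U=\mathbb G_a^n$ shows that
$c(b)$ is null, hence zero, for every $b\in B^n$. So $c=0$, a contradiction.

In general, for large $i$ the maximal ideal of $C_i$ generates that of $C$. We
can then choose $x$ in $C_i$ inducing a system of parameters in the closed
fibers of $C$ and of all later $C_l$. Let $c\in C$ be null, and take
$u\in M\otimes_BC/(x^n)$ as in Lemma~\ref{test.thm}. Enlarging $i$, we may
assume that $c$ and $u$ are defined over $C_i$. As $C_i\to C$ is faithfully
flat, all the equations $cu^q=0$ hold over $C_i$. So $c$ is null in $C_i$, and
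$c=0$ by the first case.
\end{proof}

\section{$F$-rationality without the Cohen--Macaulay property}

We first construct a complete local ring in which parameter ideals are
Frobenius closed, but which loses this property when a variable is adjoined. We
then descend it to a ring in which tight closure and Frobenius closure agree.
The second step is the method of \cite{LR} and \cite{LS}. Rings of the form
$k+xK[[x]]$ were used to study $F$-injectivity in \cite{EH}, and gluing was used
in \cite{QS} to find a parameter ideal which is not Frobenius closed in an
$F$-injective ring.

\para\label{field.par}
Let $k_0$ be a field of characteristic $p$, and $k=k_0(a_0,\dots,a_6)$ the
rational function field. Put $g(Y)=Y^7+\sum_{i=0}^6a_iY^i$. Both $g(Y)$ and
$g(Y^p)$ are irreducible over $k$, being monic and linear in $a_0$. Let
$K=k(\beta)$ with $g(\beta^p)=0$, and $\theta=\beta^p$. Then $[K:k]=7p$ and
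$[k(\theta):k]=7$.

\begin{lemma}\label{seven.thm}
If $r\leq7$ and $b_1,\dots,b_r\in K$ are linearly independent over $k$, then so
are $b_1^q,\dots,b_r^q$.
\end{lemma}

\begin{proof}
By iteration, we may assume $q=p$. Suppose $\sum\lambda_ib_i^p=0$ with
$\lambda_i\in k$ and $\lambda_1=1$. Choose a $p$-basis $\nu_1,\dots,\nu_s$ of
$k^p(\lambda_2,\dots,\lambda_r)$ over $k^p$. Then $s\leq6$, and the $d\nu_j$
are independent in the module $\Omega_k$ of absolute differentials
\cite[Theorem~26.5]{Mat}.

The kernel of $K\otimes_k\Omega_k\to\Omega_K$ is spanned by
$\omega=\sum_{i=0}^6\theta^i\,da_i$. If $\omega=\sum\gamma_j\,d\nu_j$ with
$\gamma_j\in K$, then $1,\theta,\dots,\theta^6$ lie in the $k$-span of
$\gamma_1,\dots,\gamma_s$, which is impossible. So the $d\nu_j$ stay
independent in $\Omega_K$. Thus the monomials $\nu^\alpha$, $0\leq\alpha_j<p$,
are linearly independent over $K^p$. Write
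$\lambda_i=\sum_\alpha\lambda_{i\alpha}^p\nu^\alpha$ with
$\lambda_{i\alpha}\in k$. We obtain $\sum_i\lambda_{i\alpha}b_i=0$ for each
$\alpha$. So all the $\lambda_{i\alpha}$ vanish, contradicting $\lambda_1=1$.
\end{proof}

Set $N=K[[x,t]]$ and
\[
A=(k+xK[[x]])[[t]]=k[[t]]+xN.
\]
This is a two-dimensional complete Cohen--Macaulay local ring.

\begin{lemma}\label{six.thm}
Let $u,f_1,\dots,f_\mu$ be elements of a finite free $A$-module, with
$\mu\leq6$. If $u^q\in\sum Af_i^q$, then $u\in\sum Af_i$. In particular, $A$ is
CMFI.
\end{lemma}

\begin{proof}
Write $u^q=\sum c_if_i^q$ with $c_i\in A$. Let $Z\subset N^\mu$ be the module
of relations among the $f_i$ over $N$. The Frobenius map of $N$ is faithfully
flat. So $u=\sum b_if_i$ with $b_i\in N$, and $(b_i^q-c_i)_i$ lies in the image
of $F^e(Z)$.

Consider the finite $K[[t]]$-module $Q=N^\mu/(Z+xN^\mu)$. Let
$w_1,\dots,w_\mu\in Q$ be the images of the standard basis, and $w_0$ the image
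of $(b_i)_i$. In $F^e(Q)$ we have $w_0^q=\sum\bar c_iw_i^q$, where
$\bar c_i\in k[[t]]$ is $c_i$ modulo $xN$. It suffices to prove
$w_0\in\sum_{i\geq1}k[[t]]w_i$, for then $u\in\sum(k[[t]]+xN)f_i$.

Let $\gamma_i\in k^{1/q}[[t]]$ be the series whose $q$th power is the sum of
the terms of $\bar c_i$ with exponent divisible by $q$. Let
$\rho:k^{1/q}\to k$ be a $k$-linear map with $\rho(1)=1$, applied to series
coefficientwise. We claim that $w_0=\sum\rho(\gamma_i)w_i$.

As $Q$ is a direct sum of cyclic modules, we may check this in a summand
$K[[t]]/(t^n)$, where $n\leq\infty$ and $t^\infty=0$. Represent the $w_i$ by
series. Comparing the terms with exponent divisible by $q$ in
$w_0^q\equiv\sum\bar c_iw_i^q$ modulo $t^{nq}$, we get
$w_0\equiv\sum\gamma_iw_i$ modulo $t^n$ in $K^{1/q}[[t]]$. Put
\[
\Theta=w_0\otimes1-\sum_{i=1}^\mu w_i\otimes\gamma_i\in(K\otimes_kk^{1/q})[[t]].
\]
With respect to $k$-bases of $K$ and $k^{1/q}$, this is a matrix over $k[[t]]$
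of rank at most $7$.

Suppose that $\Theta$ has order $j<n$. The $8\times8$ minors of $t^{-j}\Theta$
vanish, so the coefficient $\Theta_j$ of $t^j$ is a nonzero tensor of rank at
most $7$. It is killed by the multiplication $K\otimes_kk^{1/q}\to K^{1/q}$.
This contradicts Lemma~\ref{seven.thm}. Hence $\Theta\equiv0$ modulo $t^n$, and
applying $1\otimes\rho$ proves the claim. The last assertion of the lemma
follows from \cite[Lemma~4.4]{Has}.
\end{proof}

Define
\[
T=A[[s_1,s_2,s_3,s_4]]/(s_1,s_2)\cap(s_3,s_4).
\]
It is a reduced complete local ring of dimension four.

\begin{lemma}\label{param.thm}
Every parameter ideal of $T$ is Frobenius closed. The ring $T[[z]]$ has a
parameter ideal which is not Frobenius closed.
\end{lemma}

\begin{proof}
The rings $T_1=A[[s_1,s_2]]$ and $T_2=A[[s_3,s_4]]$ are CMFI by
Lemma~\ref{test.thm}. There is an exact sequence
$0\to T\to T_1\times T_2\to A\to0$, compatible with $q$th powers. A system of
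parameters $f$ of $T$ is a regular sequence on $T_1$ and $T_2$. So Koszul
homology gives an exact sequence
\begin{equation}\label{koszul.eq}
0\to H_1(f;A)\to T/(f)\to T_1/(f)\times T_2/(f).
\end{equation}
Raising coordinates to the $q$th power maps it to the same sequence for $f^q$.
This map is injective on the right-hand term, as the $T_i$ are CMFI. It is
injective on the left-hand term by Lemma~\ref{six.thm}, since the boundaries in
$A^4$ are generated by $\binom42=6$ elements. So it is injective in the middle,
which is the first assertion.

Now put $A'=A[[z]]$, and consider the elements
\[
h=x\sum_{i=0}^6\beta^it^iz^{6-i},\qquad u=x\beta^7(tz)^6
\]
of $A'$, and the ideal $J=(t^7,z^7,x^2,h)A'$. For an element of $J$, the
coefficient of $x(tz)^6$ lies in the $k$-span of $1,\beta,\dots,\beta^6$. So
$u\notin J$. On the other hand, $g(\theta)=0$ gives
\[
u^p\equiv-h^p\sum_{i=0}^6a_it^{p(6-i)}z^{pi}\pmod{(t^{7p},z^{7p})A'},
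\]
so $u^p\in J^{[p]}$. The sequence
\[
f=(t^7,\ z^7,\ x^2,\ h+s_1+s_3,\ s_2+s_4)
\]
is a system of parameters of $T[[z]]$, and its image in $A'$ is
$(t^7,z^7,x^2,h,0)$. Therefore $A'/J$ is a direct summand of $H_1(f;A')$,
compatibly with $p$th powers. The analogue of (\ref{koszul.eq}) for $T[[z]]$
sends $u$ to a nonzero element of $T[[z]]/(f)$ whose $p$th power is zero modulo
$(f^p)$.
\end{proof}

\begin{theorem}\label{counter.thm}
For every $p$, there is a four-dimensional noetherian local domain $(R,\fm)$ of
characteristic $p$ such that $R$ and $R[z]_{\fm R[z]}$ are $F$-rational, while
$R[z]_{(\fm,z-1)}$ is not.
\end{theorem}

\begin{proof}
We can write $T=T_0[[t]]$ with $(T_0,\fm_0)$ local. The prime $\fP=\fm_0T$
satisfies $T/\fP=k[[t]]$.

We first show that a noetherian local ring $R$ with completion $T$ and
$R\cap\fP=0$ is $F$-rational. The argument is that of
\cite[Proposition~3]{LR}. Let $I$ be a parameter ideal of $R$, and suppose
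$cu^q\in I^{[q]}$ for $q\gg0$, where $u\in R$ and $0\neq c\in R$. As
$c\notin\fP$, some coefficient $c_j\in T_0$ of $c=\sum c_it^i$ is a unit. Take
$q>j$ large. The ring $T$ is free over $T_0[[t^q]]$ with basis
$1,t,\dots,t^{q-1}$, and all $q$th powers lie in $T_0[[t^q]]$. Comparing the
coordinates at $t^j$, we find $(\sum_ic_{j+iq}t^{iq})u^q\in I^{[q]}T$. The
first factor is a unit. By Lemma~\ref{param.thm}, $u\in IT\cap R=I$.

Now let $k_0=\bF_p$. By \cite[Theorem~3.1]{CL}, if a nonmaximal prime of a
complete local ring contains all the associated primes and meets the prime
subring in zero, then the ring is the completion of a noetherian local domain
meeting that prime in zero (see also \cite[section~2]{LS}). This applies to
$\fP$. We obtain $R$ with completion $T$ and $R\cap\fP=0$, and $R$ is
$F$-rational.

The completion of $R[z]_{\fm R[z]}$ is the completion of $T\otimes_kk(z)$ at
the extension of the maximal ideal of $T$. This is the ring $T$ constructed
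from $k_0=\bF_p(z)$. Its quotient by the corresponding prime $\fP$ is
$k(z)[[t]]$, into which $R[z]\subset k[[t]][z]$ injects. So $R[z]_{\fm R[z]}$
is $F$-rational too.

Finally, the completion of $R[z]_{(\fm,z-1)}$ is $T[[z-1]]$. Every parameter
ideal of a completion is extended from a parameter ideal, with the same
quotient. By Lemma~\ref{param.thm}, $R[z]_{(\fm,z-1)}$ has a parameter ideal
which is not Frobenius closed, and hence not tightly closed.
\end{proof}

\section{Matijevic--Roberts type theorem}

\para\label{orbit.par}
Let $S$ be a scheme, $G$ an $S$-group scheme, and $X$ a locally noetherian
$G$-scheme. Put $W=G\times_SX$. Let $a:W\to X$ be the action, and assume that
$p_2:W\to X$ is flat. The involution $\iota(g,x)=(g^{-1},gx)$ of $W$ exchanges
$a$ and $p_2$, so $a$ is flat too.

We say that $y'$ is {\em in the orbit of} $y$ if $p_2(w)=y$ and $a(w)=y'$ for
some $w\in W$. In this case $\cO_{W,w}$ is faithfully flat over $\cO_{X,y}$ and
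$\cO_{X,y'}$, so these rings have the same characteristic. Let $z_y$ be the
generic point of the identity component of $p_2^{-1}(y)=G_{\kappa(y)}$, and set
$y^*=a(z_y)$. Since $z_y$ specializes to the unit element, $y^*$ is a
generization of $y$.

\begin{lemma}\label{special.thm}
Assume that the fibers of $p_2$ are geometrically reduced. If $y_1$ is a
generization of $y$, then $y_1^*$ is a generization of $y^*$.
\end{lemma}

\begin{proof}
We may assume $y_1\neq y$. Choose a DVR $V$, with uniformizer $\pi$, and a
morphism $\Spec V\to X$ which sends the generic point to $y_1$ and the closed
point to $y$ \cite[II, (7.1.7)]{EGA}. Let $O$ be the local ring of $G_V$ at the
unit element of the closed fiber. Then $\pi$ is a nonzerodivisor of $O$, and
$O/\pi O$ is reduced.

Write an idempotent of $O[1/\pi]$ as $b/\pi^n$ with $b\in O$ and $n\geq0$
minimal. If $n>0$, then $b^2=\pi^nb$ forces $b\in\pi O$, contrary to
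minimality. So the idempotent lies in the local ring $O$ and is trivial. Thus
$\Spec O[1/\pi]$ is connected, and it lies in the identity component of the
generic fiber.

By flatness, the generic point of the identity component of the closed fiber
has a generization in $\Spec O[1/\pi]$. Hence it is a specialization of the
generic point of the identity component of the generic fiber. These two points
map to $z_y$ and $z_{y_1}$. Now apply $a$.
\end{proof}

\begin{theorem}\label{main.thm}
Let $y\in X$ be a point such that $\cO_{X,y}$ has characteristic $p$. Let
$\mathbb Q$ be one of the properties $F$-pure, $F$-injective, CMFI, CMFR,
weakly $F$-regular, $F$-regular, and strongly $F$-regular.
\begin{description}
\item[1] If $p_2$ is flat with geometrically reduced fibers, then $\cO_{X,y}$
has $\mathbb Q$ if and only if $\cO_{X,y^*}$ has $\mathbb Q$.
\item[2] Suppose that $p_2$ is smooth, or that $S=\Spec k$ for a field $k$ and
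$G\red$ is geometrically reduced. Then $\cO_{X,y}$ has $\mathbb Q$ if and only
if $\cO_{X,y'}$ has $\mathbb Q$, for any $y'$ in the orbit of $y$. If $p_2$ is
quasi-compact, then $y'$ may be any generic point of $Y^*$.
\end{description}
\end{theorem}

\begin{proof}
{\bf 1} Put $A=\cO_{X,y}$, $B=\cO_{X,y^*}$, $z=z_y$, and $C=\cO_{W,z}$. Note
that $B$ is a localization of $A$. The maximal ideal of $C$ is generated by
that of $A$, as $z$ is a generic point of a reduced fiber. The identity
component is stable under inversion and commutes with field extensions. So
$\iota(z)$ lies in the identity component of $G_{\kappa(y^*)}$.

Thus (\ref{completion.par}) applies both to $(G_A,z)$ and to $(G_B,\iota(z))$.
If $D$ is the completion of $C$, then $p_2^*:A\to D$ and $a^*:B\to D$ are
formally smooth. Lemma~\ref{test.thm} settles $F$-purity, $F$-injectivity and
the CMFI property.

Let $\bP$ be as in (\ref{null.par}). We may assume that $A$ and $B$ have
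$\bP_0$. We claim that $c\in A$ is null in $A$ if and only if it is null in
$B$. Extend $c$ to an open neighborhood $U$ of $y$. The function $a^*c$ is
defined on $a^{-1}(U)$. This open set contains $z$, $\iota(z)$, and the unit
sections over $\Spec A$ and $\Spec B$, and the pull-back of $a^*c$ along the
unit section is $c$.

Suppose that $c$ is null in $A$. Then $p_2^*c$ is null in $D$ by
Proposition~\ref{descent.thm}. Equivalently, $a^*c$ is null in the completed
local ring at $\iota(z)$. Proposition~\ref{key.thm} for $(G_B,\iota(z))$ shows
that $c$ is null in $B$. Conversely, if $c$ is null in $B$, then $a^*c$ is null
in $D$, and Proposition~\ref{key.thm} for $(G_A,z)$ shows that $c$ is null in
$A$. This proves the claim.

If $A$ has $\bP$, then $0$ is the only null element of $B$ by the claim, so $B$
has $\bP$. If $A$ does not have $\bP$, some $c\in A^\circ$ is null. Its image
lies in $B^\circ$ and is null, so $B$ does not have $\bP$.

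It remains to treat $F$-regularity, which passes from $A$ to $B$ by definition.
Let $B$ be $F$-regular, and $y_1$ a generization of $y$. By
Lemma~\ref{special.thm}, $\cO_{X,y_1^*}$ is weakly $F$-regular. By the case
already proved, so is $\cO_{X,y_1}$. Thus $A$ is $F$-regular.

{\bf 2} Take $w\in W$ with $p_2(w)=y$ and $a(w)=y'$. By going-down, every
generization of $y$ is in the orbit of a generization of $y'$, and conversely.
So the $F$-regular case follows from the weakly $F$-regular case, and we may
exclude it. If $p_2$ is smooth, we apply Lemma~\ref{test.thm} and
Theorem~\ref{smooth.thm} to the two maps
$\cO_{X,y}\to\cO_{W,w}\leftarrow\cO_{X,y'}$.

Let $S=\Spec k$. As $G\red$ is geometrically reduced, it is a subgroup scheme
with the same orbits, and we may assume $G=G\red$. Suppose first that $w$ is a
generic point of $p_2^{-1}(y)$. Then its image in $G$ is a generic point, whose
local ring $K$ is a separable field extension of $k$. The ring $C=\cO_{W,w}$ is
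a localization of $K\otimes_k\cO_{X,y}$. Through the automorphism
$(g,x)\mapsto(g,gx)$, it is also a localization of $K\otimes_k\cO_{X,y'}$.

Write $K$ as the union of its finitely generated subextensions, which are
essentially smooth over $k$. This presents $C$ as a colimit of the kind in
Theorem~\ref{smooth.thm}, over either base. The maximal ideal of $C$ is
generated by that of $\cO_{X,y}$, so $C$ is noetherian by (\ref{group.par}).
Lemma~\ref{test.thm} and Theorem~\ref{smooth.thm} apply again.

A general $w$ gives $g_0\in G(L)$ and $x\in X(L)$, where $L=\kappa(w)$. Let $g$
be a generic point of $G_L$. Then $(g,g_0x)$ and $(gg_0,x)$ define generic
points of $p_2^{-1}(y')$ and $p_2^{-1}(y)$, with the same image under $a$. So
the previous case suffices.

Finally, let $p_2$ be quasi-compact, and let $Y$ be the reduced closure of $y$.
The scheme theoretic image of $a:G\times Y\to X$ commutes with flat base
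change, so it is $G$-stable and equals $Y^*$. By quasi-compactness, a generic
point $\eta$ of $Y^*$ is $a(w)$ for some $w\in G\times Y$. As $G\times Y\to Y$
is flat, $w$ has a generization over $y$, and this still maps to $\eta$. Hence
$\eta$ is in the orbit of $y$.
\end{proof}

\begin{corollary}
Let $\Gamma$ be any abelian group, and $A$ a noetherian $\Gamma$-graded ring of
characteristic $p$. Let $P$ be a prime ideal, $P^*$ the ideal generated by its
homogeneous elements, and $P'$ a minimal prime of $P^*$. For each property
$\mathbb Q$ in Theorem~{\rm\ref{main.thm}}, $A_P$ has $\mathbb Q$ if and only
if $A_{P'}$ has $\mathbb Q$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main.thm}, {\bf 2} to $k=\bF_p$ and $G=\Spec\bF_p[\Gamma]$.
\end{proof}

By Theorem~\ref{counter.thm}, the corollary fails for $F$-rationality with
$\Gamma=\mathbb Z$, $A=R[z]$ and $P=(\fm,z-1)$. We close with two examples
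concerning the hypotheses on $G$.

\begin{example}\label{reduced.ex}
Let $k$ be a field and $b\in k\setminus k^p$. The integral subgroup scheme
$G=\{x_1^p=bx_2^p\}$ of $\mathbb G_a^2$ acts on $X=G$ by translation. If $y$ is
the origin, then $\cO_{X,y^*}$ is a field. But the parameter ideal $(x_2)$ of
the Cohen--Macaulay ring $\cO_{X,y}$ is not Frobenius closed. So $\cO_{X,y}$
has none of the properties $\mathbb Q$.
\end{example}

\begin{example}\label{blowup.ex}
We construct a flat affine group scheme $G$ with smooth fibers over a DVR, a
noetherian affine $G$-scheme $X$, and an orbit $\{y_j\mid j\in\bF_p\}$ of closed
points with the following property. The ring $\cO_{X,y_j}$ is strongly
$F$-regular for $j\neq0$, but $\cO_{X,y_0}$ is not $F$-rational. For $y=y_0$,
each $y_j$ is a generic point of $Y^*$. So the conclusion of
Theorem~\ref{main.thm}, {\bf 2} fails under the hypothesis of {\bf 1}. The ring
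is an intersection of the type studied in \cite{HRW}, and the group is a
N\'eron blowup of a formal subgroup as in \cite{HS}.

Let $V=\bF_p[t]_{(t)}$, $K=\bF_p(t)$, and $\hat V=\bF_p[[t]]$. Choose
$f,g,h\in\hat V$ algebraically independent over $K$, with $h$ a unit. Put
$T=\hat V[\alpha,\beta]/(\alpha\beta)$. For $j\in\bF_p$, define
$\varphi_j:K[x_1,x_2,x_3]\to T[1/t]$ by
\[
x_1\mapsto\alpha+f,\qquad x_2\mapsto\beta+g,\qquad x_3\mapsto\alpha+\beta+jh.
\]
Modulo $\alpha$, the elements $x_1$ and $x_3-x_2$ map to $f$ and $jh-g$, which
are algebraically independent over $K$. A similar statement holds modulo
$\beta$. Hence every prime of the reduced ring $T[1/t]$ contracts to a prime of
height at most one, and the two minimal primes contract to zero. As a
torsion-free module over a DVR is flat, $\varphi_j$ is flat.

Let $R=\bigcap_j\varphi_j^{-1}(T)$, and consider
$\varphi=(\varphi_j):R\to T'=\prod_jT$. The subring $V[x_1,x_2,x_3]$ already
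surjects onto $T'/t^nT'$. Indeed, its image contains the diagonal, hence
$(jh)_j$, hence all the idempotents. So $R/t^nR\cong T'/t^nT'$ for all $n$, and
$R[1/t]=K[x_1,x_2,x_3]$.

Now $t$ is a nonzerodivisor on $R$ and $T'$, and $\varphi$ is flat modulo $t$.
So $\operatorname{Tor}^R_i(-,T')$ vanishes on $t$-power torsion modules for
$i>0$. As $\varphi$ is also flat after inverting $t$, it is flat. Then
$R\to T'\times R[1/t]$ is faithfully flat, and $R$ is noetherian. Set
$X=\Spec R$.

Similarly, let $H$ be the ring of those $b\in K[w]$ such that $b(jh)\in\hat V$
for all $j$. It is $V$-flat, $H[1/t]=K[w]$, and $H/tH=\prod_j\bF_p$. Consider
the evaluations $(w\mapsto ih,\varphi_j)$ on $K[w,x_1,x_2,x_3]$. They induce a
map from $H\otimes_VR$ to $\prod_{i,j}T$ which is injective modulo $t$. So
$H\otimes_VR$ consists of exactly those polynomials all of whose evaluations
lie in $T$. The ring $H\otimes_VH$ has an analogous description.

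It follows that $G=\Spec H$ is a flat $V$-group scheme with fibers
$\mathbb G_a$ and $\mathbb Z/p$, and that it acts on $X$ by
$x_3\mapsto x_3+w$. Let $y_j$ be the contraction of the ideal
$(t,\alpha,\beta)$ of the $j$th factor of $T'$. These points form an orbit.

Each $\cO_{X,y_j}$ is a domain with completion
$\hat T=\bF_p[[t,\alpha,\beta]]/(\alpha\beta)$, which is Gorenstein and
$F$-pure. The class of $\alpha$ generates the socle modulo $(t,\alpha+\beta)$,
and $(t^q,\alpha^q+\beta^q):\alpha^q=(t^q,\alpha,\beta)$. So the null elements
of $\hat T$ form the ideal $(\alpha,\beta)$, both for strong $F$-regularity and
for CMFR. We apply Proposition~\ref{descent.thm} to the completion map. For
$j=0$, the nonzero element $x_3$ is null. For $j\neq0$, the map
$R\to\hat T/(\alpha,\beta)=\hat V$ sends $x_1,x_2,x_3$ to $f,g,jh$, so it is
injective and only $0$ is null. This proves our assertions.
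\end{example}

\begin{remark}
Let $B=\cO_{X,y_0}$ in Example~\ref{blowup.ex}. The generic fiber of $V\to B$
is regular. The local ring $B\otimes_VV^{1/p}$ has completion
$\bF_p[[t^{1/p},\alpha,\beta]]/(\alpha\beta)$, so it is $F$-pure. By
\cite[Lemma~2.5]{Has}, $V\to B$ is an $F$-pure homomorphism. Yet $B$ is not
strongly $F$-regular. Thus the local excellence of $B$ cannot be omitted from
\cite[Theorem~3.37]{Has}.
\end{remark}

\end{document}
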